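\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pn}[1]{[\![#1]\!]}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
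\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Reaction-diffusion with long memory]{Optimal mixing rates and a phase transition for a stochastic reaction-diffusion equation with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a stochastic reaction-diffusion equation with memory, for which Nguyen [Stochastic Process.\ Appl., 155 (2023)] proved exponential mixing when the kernel is monotone and decays exponentially. We prove unique ergodicity and mixing for every kernel of mass less than one whose tail is square integrable. For power-law and other subexponential tails, the temperature relaxes at the rate of the tail itself, and this is optimal. On the usual history space, we give necessary and sufficient conditions on the kernel for the existence of an invariant measure and for exponential mixing. Finally, we show that the mass condition alone does not imply uniqueness: a completely monotone kernel of arbitrarily small mass can produce two statistically steady states, even if every Fourier mode is forced.
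\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
On a smooth bounded domain $\dom\subset\R^d$, with Dirichlet boundary conditions, we study the equation
\begin{equation}\label{eq:main}
\mathrm{d}u(t)=\Big[\triangle u(t)-\int_0^\infty K(s)\triangle u(t-s)\dd s+\f(u(t))-\triangle h\Big]\dd t+Q\dd w(t).
\end{equation}
Here $\f$ is a nonlinearity such as $\f(x)=x-x^3$, $w$ is a cylindrical Wiener process, and $h\in H^1_0(\dom)$ describes a steady heat source, which may be zero. The kernel enters our results through
\[
\kappa=\int_0^\infty|K(s)|\dd s<1,\qquad \rho(t)=\int_t^\infty|K(s)|\dd s,\qquad \Theta(t)=\int_t^\infty\rho(s)\dd s .
\]

Unique ergodicity of \eqref{eq:main} was first proved by Bonaccorsi, Da Prato and Tubaro \cite{BDT} when $\f'\le0$. Nguyen \cite{N} allowed $\f'$ to be merely bounded above. He obtained exponential mixing when enough modes are forced and
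\begin{equation}\label{eq:old}
K>0,\qquad \delta K\le -K'\le CK\quad\text{for some }\delta,C>0 .
\end{equation}
Later mixing results for related models, namely the Coleman--Gurtin equation \cite{GMN} and Markovian lifts of Volterra equations \cite{Ha}, also require exponential decay of the kernel. For power-law kernels, limit distributions have been obtained under smallness conditions on the nonlinearity \cite{BBF}. Also, uniqueness is known for the one-dimensional generalized Langevin equation under a square-integrable power-law bound \cite{HMN}, by the approach of \cite{BM}.

The energy estimates for \eqref{eq:main} use only $\kappa<1$. It is therefore natural to ask whether this condition suffices for unique ergodicity, and how the rate depends on $K$. Our answers are as follows.

\begin{enumerate}
\item If $\rho\in L^2$, there is a unique stationary solution, and it attracts all solutions in law. No sign, monotonicity or regularity of $K$ is needed. For subexponential tails the rate is $\rho(t)$, and this is optimal (Theorem~\ref{thm:mixing}).
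\item On the phase space of \cite{BDT,N}, an invariant measure exists if and only if $\rho\in L^1$. For subexponential $\Theta$, the distance to it has the exact order $\Theta(t)^{1/2}$. We also determine all kernels for which the estimate of \cite{N} holds (Theorem~\ref{thm:history}).
\item The condition $\kappa<1$ does not suffice. Uniqueness can fail if one allows $\delta=0$ in \eqref{eq:old} and keeps every other hypothesis of \cite{N} (Theorem~\ref{thm:transition}).
\end{enumerate}
For instance, let $K(t)=\kappa\gamma(1+t)^{-1-\gamma}$. Then the temperature mixes at rate $t^{-\gamma}$ if $\gamma>1/2$, and the history process mixes at rate $t^{-(\gamma-1)/2}$ if $\gamma>1$. Among Lipschitz nonlinearities that need not be dissipative, $1/2$ is the critical exponent for uniqueness (Proposition~\ref{prop:half}). For dissipative $\f$ we do not decide the range $0<\gamma\le1/2$, because the construction in Theorem~\ref{thm:transition} gives no bound on the tail. As in \cite{N}, the noise acts on all the modes that may be unstable.

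Like \cite{N}, we use the generalized coupling of \cite{BKS,HMS}. The weak Harris theorem behind those works gives exponential rates, so it cannot apply here. Instead, we couple on long blocks of length $L$. The remote past enters with a Girsanov cost $\sqrt L\rho(L/2)$, which is small, and this leads to a defective renewal inequality. The square-integrability condition, block couplings and renewal equations all have precedents for chains of infinite order \cite{JO,BFG,GT}. In our setting the renewal inequality has unbounded random coefficients, which we remove with a family of exponential supermartingales.

The counterexample uses widely separated time scales, an idea due to Bramson and Kalikow \cite{BK}; see also \cite{BHS} and the autoregressive example of Hulse \cite{Hu}. Those constructions concern finite alphabets and rely on monotonicity. We replace monotonicity by an invariant cone for the linearized equation, of the kind used for inertial manifolds \cite{MS}, and combine it with a Gaussian form of Talagrand's influence inequality \cite{T,CL}.

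\subsection{Physical motivation}
Equation \eqref{eq:main} is the energy balance in a conductor with heat flux $-\nabla u(t)+\int_0^\infty K(s)\nabla u(t-s)\dd s$; see \cite{BDT,N}. Thus $1-\kappa$ is the conductivity at equilibrium. A completely monotone kernel is a mixture of exponential relaxations, and \eqref{eq:old} forces the relaxation times to be bounded. Power laws and stretched exponentials describe materials with no longest relaxation time. Our results say how quickly such a material forgets its past, and show that it may never do so.

Sections~\ref{sec:setting} and~\ref{sec:results} contain the notation and the statements. Section~\ref{sec:apriori} gives weighted energy estimates. The mixing theorems are proved in Section~\ref{sec:mixing} and the non-uniqueness results in Section~\ref{sec:transition}. Solutions are constructed in Appendix~\ref{sec:app}.

\section{Functional setting}\label{sec:setting}
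Let $H=L^2(\dom)$, with norm $\|\cdot\|$ and inner product $\la\cdot,\cdot\ra$. Let $A=-\triangle$ with Dirichlet conditions. Its orthonormal eigenfunctions are $e_k$, with eigenvalues $0<\alpha_1\le\alpha_2\le\cdots$. We write $H^1=H^1_0(\dom)$ and $\|u\|_1=\|A^{1/2}u\|$. For functions on $\R^+$ we set $K*z(t)=\int_0^tK(t-s)z(s)\dd s$, and similarly for sequences.

The initial history $\eta_0(s)=u(-s)$ affects the future only through
\begin{equation}\label{eq:f}
f(t)=\int_0^\infty K(t+s)\eta_0(s)\dd s .
\end{equation}
As in the minimal state formulation of \cite{FGP}, we therefore take initial data $x=(u_0,f)$ in the Hilbert space $\X=H\times L^2(\R^+;H^1)$, and write \eqref{eq:main} as
\begin{equation}\label{eq:X}
\mathrm{d}u=\big[-Au+A(K*u+f+h)+\f(u)\big]\dd t+Q\dd w,\qquad u(0)=u_0 .
\end{equation}
The state at time $t$ is $X(t)=(u(t),f_t)$, where
\begin{equation}\label{eq:ft}
f_t(\tau)=f(t+\tau)+\int_0^tK(\tau+s)u(t-s)\dd s .
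\end{equation}

The phase space of \cite{BDT,N} is $\cH=H\times L^2_\rho(\R^+;H^1)$, with
\[
\|(u,\eta)\|_\cH^2=\|u\|^2+\int_0^\infty\rho(s)\|\eta(s)\|_1^2\dd s .
\]
Put $\omega(s)=\int_0^\infty\rho(\tau)|K(\tau+s)|\dd\tau$, so that $\omega\le1$ and $\int\omega=\int\rho^2$. By the Cauchy--Schwarz inequality, the function \eqref{eq:f} satisfies
\begin{equation}\label{eq:CS}
\int_0^\infty\|f\|_1^2\le\int_0^\infty\omega\|\eta_0\|_1^2,\qquad
\int_t^\infty\|f\|_1^2\le \mathcal T(t):=\int_0^\infty\rho(t+s)\|\eta_0(s)\|_1^2\dd s .
\end{equation}
Hence each $\x=(u_0,\eta_0)\in\cH$ determines an $x\in\X$ with $\|x\|_\X\le\|\x\|_\cH$. We write $\Phi_\x(t)=(u(t),u(t-\cdot))\in\cH$ for the resulting history process and $P_t(\x,\cdot)$ for its law.

We denote the usual Wasserstein distances by $\W_1,\W_2$. For $N>0$, $\W_{d_N}$ is the Wasserstein distance for the metric $d_N=N\|\cdot-\cdot\|_\cH\wedge1$. Thus $\W_{d_N}\le N\W_2$. For an interval $I$ we put
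\[
\pn{z}_I=\sup_{t\in I}\|z(t)\|+\|z\|_{L^2(I;H^1)} .
\]

\section{Main results}\label{sec:results}
\subsection{Well-posedness}
The next three assumptions are in force unless we say otherwise.

\begin{assumption}\label{as:K}
$K\in L^1(\R^+;\R)$ and $\kappa<1$.
\end{assumption}

\begin{assumption}\label{as:phi}
$\f\in C^1(\R)$, $\f(0)=0$, and there are positive constants $p,a_1,a_2,a_3,a_\f$ such that
\[
|\f(x)|\le a_1(1+|x|^p),\qquad x\f(x)\le-a_2|x|^{p+1}+a_3,\qquad \f'(x)\le a_\f .
\]
\end{assumption}

\begin{assumption}\label{as:Q}
$Q$ is a nonzero Hilbert--Schmidt operator on $H$. Its range contains every $e_k$ with $(1-\kappa)\alpha_k\le a_\f$.
\end{assumption}

Assumption~\ref{as:phi} is that of \cite{N}, and the other two are weaker than their counterparts there. Let $\Pi$ be the orthogonal projection onto the span of the finitely many $e_k$ in Assumption~\ref{as:Q}. There is $\nu\in(0,1-\kappa]$ such that
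\begin{equation}\label{eq:nu}
a_\f\|(I-\Pi)v\|^2\le(1-\kappa-\nu)\|v\|_1^2,\qquad v\in H^1 .
\end{equation}

\begin{definition}
A solution is a process that is adapted to a filtration $(\F_t)$ for which $w$ is a Wiener process, has paths in $C(H)\cap L^2_{\rm loc}(H^1)\cap L^{p+1}_{\rm loc}(L^{p+1})$, and satisfies the equation tested against each $e_k$. A stationary solution is a solution of \eqref{eq:main} on $\R$ that is a stationary process with $\E\|u(0)\|_1^2<\infty$.
\end{definition}

Uniqueness of stationary solutions always means uniqueness in law.

\begin{proposition}\label{prop:wp}
For each $x\in\X$, equation \eqref{eq:X} has a pathwise unique solution $u_x$. It is a measurable function of $(x,w)$, and $X(t)$ and $\Phi_\x(t)$ are Markov processes. Moreover, \eqref{eq:main} has at least one stationary solution.
\end{proposition}

\subsection{Ergodicity and optimal rates}
A continuous positive function $\theta$ is called a \emph{subexponential rate} if $\theta/\theta(0)$ is the tail $\overline F$ of a law $F$ on $\R^+$ with $\overline{F*F}(t)\sim2\overline F(t)$ as $t\to\infty$. Examples are $(1+t)^{-\gamma}$ with $\gamma>0$ and $\exp(-ct^a)$ with $0<a<1$. We use three standard facts \cite[Chapter 3]{FKZ}:
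\begin{itemize}
\item $\theta(t+s)\sim\theta(t)$ for each fixed $s$;
\item a law whose tail is eventually a positive multiple of $\overline F$ is also subexponential;
\item (Kesten's bound) for each $a>1$ there is $C$ such that $\overline{F^{*i}}\le Ca^i\overline F$ for all $i$.
\end{itemize}

\begin{theorem}\label{thm:mixing}
Suppose that $\rho\in L^2(\R^+)$. Then \eqref{eq:main} has a unique stationary solution $u_*$. Given $\beta>0$, there is for each $x=(u_0,f)\in\X$ a coupling of $u_x$ and $u_*$ such that
\[
\D_x(t):=\E\big(\pn{u_x-u_*}_{[t,t+1]}+\pn{u_x-u_*}_{[t,t+1]}^2\big)\to0\qquad\text{as }t\to\infty .
\]
Furthermore, the following hold.

1. Let $\theta$ be a subexponential rate with $\rho=O(\theta)$. If $\|f\|_{L^2(t,t+1;H^1)}\le M\theta(t)$ for all $t$, then
\begin{equation}\label{eq:rate}
\D_x(t)\le C(1+M)e^{\beta\|x\|_\X^2}\,\theta(t),\qquad t\ge0 .
\end{equation}
If these hypotheses hold with $\theta(t)=e^{-ct}$ instead, then \eqref{eq:rate} holds with $e^{-c't}$ on the right, for some $c'>0$. The constants $C,c'$ do not depend on $x,M,t$.

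2. Suppose that $K\ge0$, that $\rho$ is a subexponential rate, and that $\f$ is Lipschitz. Then, for $u_0=0$ and at least one of the histories $\eta_0\equiv0$ and $\eta_0\equiv e_1$,
\[
\limsup_{t\to\infty}\ \rho(t)^{-1}\,\W_1\big(\Law u_x(t),\Law u_*(0)\big)>0 .
\]
\end{theorem}

We call a history \emph{bounded} if $\eta_0\in L^\infty(\R^+;H^1)$. In that case $\|f(t)\|_1\le C\rho(t)$, so the hypothesis on $f$ in part 1 holds automatically.

\begin{theorem}\label{thm:history}
The semigroup $P_t$ has an invariant probability measure $\mu$ on $\cH$ if and only if $\int_0^\infty t|K(t)|\dd t<\infty$. In that case $\mu$ is unique, and the following hold for each $N>0$.

1. For every $\x\in\cH$ we have $\W_2(P_t(\x,\cdot),\mu)\to0$, and $\W_{d_N}(P_t(\x,\cdot),\mu)\ge c\,\Theta(t)^{1/2}$ with $c>0$ independent of $\x$ and $t$.

2. If $\Theta$ is a subexponential rate and $\x$ has bounded history, then $\W_2(P_t(\x,\cdot),\mu)\le C(\x)\Theta(t)^{1/2}$.

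3. If $\int e^{ct}|K(t)|\dd t<\infty$ for some $c>0$, the convergence is exponential for every $\x$ with bounded history. Otherwise it is exponential for no $\x$.

4. An estimate
\begin{equation}\label{eq:uniform}
\W_{d_N}(P_t(\x,\cdot),\mu)\le C(1+\|\x\|_\cH^2)e^{-ct},\qquad \x\in\cH,\ t\ge0,
\end{equation}
holds for some $C,c>0$ if and only if, for some $C,c>0$,
\begin{equation}\label{eq:CP}
\rho(t+s)\le Ce^{-ct}\rho(s),\qquad s,t\ge0 .
\end{equation}
In that case \eqref{eq:uniform} also holds with $\W_2^2$ in place of $\W_{d_N}$.
\end{theorem}

Since \eqref{eq:old} implies \eqref{eq:CP}, part 4 contains the main theorem of \cite{N}. Condition \eqref{eq:CP} is familiar from deterministic viscoelasticity \cite{CP}.

\subsection{Failure of uniqueness}

\begin{theorem}\label{thm:transition}
Let $\dom=(0,\pi)$, $h=0$ and $\f(x)=\frac65\tanh x-\frac15x$. There is $\kappa_0>0$ with the following property. Let $0<\kappa\le\kappa_0$, and let $Q$ satisfy $e_1\in\operatorname{Ran}Q$ and $\|Q\|_\HS\le\kappa^2$. Then there is a completely monotone kernel $K$, with $\int K=\kappa$ and $|K'|\le K$, for which \eqref{eq:main} has two stationary solutions $u^\pm$ with
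\[
\E\la u^+(0),e_1\ra\ge\kappa,\qquad \E\la u^-(0),e_1\ra\le-\kappa .
\]
\end{theorem}

Assumptions~\ref{as:K}--\ref{as:Q} hold here with $p=a_\f=1$, and $Q$ may force every mode. Our last result concerns the exponent in the condition $\rho\in L^2$.

\begin{proposition}\label{prop:half}
In Assumption~\ref{as:phi}, drop the bound on $x\f(x)$, and suppose instead that $\f$ is Lipschitz and $p=1$. If $\rho\in L^2$, there is at most one stationary solution. If $K(t)=\kappa\gamma(1+t)^{-1-\gamma}$ with $0<\kappa<1$ and $0<\gamma<1/2$, there can be infinitely many.
\end{proposition}

\section{A priori bounds}\label{sec:apriori}
The letters $c,C$ stand for positive constants whose values may vary. They never depend on time or on the initial data unless this is indicated.

Given $x,y\in\X$, let $\tilde u$ solve \eqref{eq:X} from $y$, with the same noise as $u_x$ and with the additional drift $a_\f\Pi(u_x-\tilde u)$. We call $u_x-\tilde u$ the \emph{controlled difference}, with data $x-y$.

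Put $\lambda=\nu\alpha_1/4$. A bounded, locally absolutely continuous function $W>0$ on $\R^+$ is an \emph{admissible weight} if
\[
W(0)\ge1,\qquad W'\ge-\lambda W,\qquad |K|*W\le(\kappa+\nu/4)W .
\]
The constant $1$ is admissible, and adding a positive constant preserves admissibility.

\begin{lemma}\label{lem:energy}
Let $z$ be a solution or a controlled difference, with data $(z_0,f)$. For every admissible $W$ and $T>0$,
\begin{equation}\label{eq:energy}
\|z(T)\|^2+\frac\nu4\int_0^TW(T-t)\|z(t)\|_1^2\dd t\le W(T)\|z_0\|^2+C\int_0^TW(T-t)\|f(t)\|_1^2\dd t+\Xi_T .
\end{equation}
For a controlled difference, $\Xi_T=0$. For a solution, $\Xi_T\ge0$ and $\E e^{c\,\Xi_T}\le2\exp(C\int_0^TW)$, where $c$ depends on $W$ only through an upper bound for $W$. If $W=1$, then $\E\sup_{T\le L}\Xi_T^2\le C(L)$.
\end{lemma}

\begin{proof}
We have $2\la A^{1/2}K*z,A^{1/2}z\ra\le\kappa\|z\|_1^2+|K|*\|z\|_1^2$. For a controlled difference, \eqref{eq:nu} gives
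\[
\la\f(u_x)-\f(\tilde u),z\ra-a_\f\|\Pi z\|^2\le(1-\kappa-\nu)\|z\|_1^2 .
\]
Young's inequality then yields
\[
\tfrac{\mathrm d}{\mathrm dt}\|z\|^2+(\kappa+\nu)\|z\|_1^2\le|K|*\|z\|_1^2+C\|f\|_1^2 .
\]
For a solution, It\^o's formula similarly gives
\begin{equation}\label{eq:ito}
\mathrm d\|z\|^2+\big[(\kappa+\nu)\|z\|_1^2+2a_2\|z\|_{L^{p+1}}^{p+1}\big]\dd t\le\big[|K|*\|z\|_1^2+C\|f\|_1^2+C\big]\dd t+\mathrm dM,
\end{equation}
where $\mathrm dM=2\la z,Q\dd w\ra$. Multiply by $W(T-t)$ and integrate. By admissibility, the convolution contributes at most $(\kappa+\nu/4)\int_0^TW(T-t)\|z\|_1^2\dd t$, and the term containing $W'$ contributes at most $\nu/4$ times the same integral. This proves \eqref{eq:energy}, where for a solution
\[
\Xi_T=\Big(C\int_0^TW+\int_0^TW(T-t)\dd M(t)-\frac\nu4\int_0^TW(T-t)\|z\|_1^2\dd t\Big)_+ .
\]
Since $\mathrm d\la M\ra\le C\|z\|_1^2\dd t$ and $W$ is bounded, the bounds on $\Xi_T$ follow from the exponential supermartingale and its maximal inequality.
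\end{proof}

Taking expectations in It\^o's formula, we also find that every stationary solution satisfies
\begin{equation}\label{eq:stat}
(1-\kappa)\E\|u(0)\|_1^2+a_2\E\|u(0)\|_{L^{p+1}}^{p+1}\le\|h\|_1\E\|u(0)\|_1+a_3|\dom|+\tfrac12\|Q\|_\HS^2 .
\end{equation}

\begin{lemma}\label{lem:G}
Let $\rho\in L^2$. There is an integrable admissible weight $G$ with $G(s)\to0$ as $s\to\infty$ and $\omega\le CG$. Moreover, the state $X(0)=(u(0),f_0)$ of any stationary solution satisfies
\begin{equation}\label{eq:statstate}
\E\|f_0(\tau)\|_1^2\le C\rho(\tau)^2,\qquad \E e^{c\|X(0)\|_\X^2}\le C .
\end{equation}
\end{lemma}

\begin{proof}
The function $\hat\omega(s)=\int_0^\infty\rho((\tau-1)_+)|K(\tau+s)|\dd\tau$ is integrable, and $\hat\omega(s-r)\ge\omega(s)$ for $0\le r\le1\wedge s$. Hence $G_0=e^{-\lambda\cdot}+e^{-\lambda\cdot}*\hat\omega$ satisfies $G_0\ge e^{-\lambda}\omega$. Put
\[
G=\sum_{j\ge0}(\kappa+\nu/4)^{-j}|K|^{*j}*G_0 .
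\]
Then $|K|*G\le(\kappa+\nu/4)G$. Also $G=e^{-\lambda\cdot}+e^{-\lambda\cdot}*g$ for some nonnegative $g\in L^1$, which gives the other properties of $G$.

The first bound in \eqref{eq:statstate} follows from Minkowski's inequality and \eqref{eq:stat}. For the second, apply \eqref{eq:energy} with $W=G$, starting at time $-T$. This gives
\[
\E\exp\Big(c\|u(0)\|^2+\frac{c\nu}4\int_0^TG(s)\|u(-s)\|_1^2\dd s-cR_T\Big)\le C,
\]
where $R_T\ge0$ and $\E R_T\le C\big(G(T)+G*\rho^2(T)\big)\to0$. Fatou's lemma and \eqref{eq:CS} finish the proof.
\end{proof}

\section{Ergodicity and optimal rates}\label{sec:mixing}
For a block length $L\ge1$, let $I_n=[(n-1)L,nL]$. For $x=(u_0,f)\in\X$, put
\[
\iota_0(x)=|x|_L:=\|u_0\|+\|f\|_{L^2(0,L;H^1)},\qquad \iota_n(x)=\|f\|_{L^2(I_n\cup I_{n+1};H^1)}\quad(n\ge1).
\]
Then $\sum_n\iota_n(x)^2\le4\|x\|_\X^2$. Both mixing theorems rest on the following estimate, which we prove after deducing them.

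\begin{proposition}\label{prop:renewal}
Let $\rho\in L^2$ and $\beta>0$. There are $L$, $C$ and a nonnegative sequence $(\hat\pi_j)_{j\ge1}$, with
\[
\sum_{j\ge1}\hat\pi_j<1,\qquad \sum_{j>m}\hat\pi_j\le C\rho(mL)\quad(m\ge1),
\]
such that the following holds with $\Gamma=\sum_{i\ge0}\hat\pi^{*i}\in\ell^1$. For all $x,y\in\X$ there is a coupling of $u_x$ and $u_y$, measurable in $(x,y)$, under which $v=u_x-u_y$ satisfies
\[
\E\big(\pn v_{I_{n+1}}+\pn v_{I_{n+1}}^2\big)\le Ce^{\beta(\|x\|_\X^2+\|y\|_\X^2)}\big(\Gamma*\iota(x-y)\big)_n,\qquad n\ge0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
We may assume that $\beta$ is small. Let $u_*$ be any stationary solution. Condition on its past, and apply Proposition~\ref{prop:renewal} with $\beta/2$ and with $y$ its state at time $0$. By \eqref{eq:statstate} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:avg}
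\E\big(\pn{u_x-u_*}_{I_{n+1}}+\pn{u_x-u_*}^2_{I_{n+1}}\big)\le Ce^{\beta\|x\|_\X^2/2}\big(\Gamma*(\iota(x)+\bar\iota)\big)_n,
\end{equation}
where $\bar\iota_0=1$ and $\bar\iota_m=\rho((m-1)L)$ for $m\ge1$. The right side tends to zero, so $\D_x(t)\to0$. In particular, the law of $u_*$ on any bounded window is the limit of the laws of $u_x(t+\cdot)$. This proves uniqueness.

1. We have $\iota_m(x)+\bar\iota_m\le C(1+M+\|x\|_\X)\theta(mL)$, so it suffices to estimate $\Gamma*\theta(\cdot L)$. Let $a=\sum_j\hat\pi_j<1$. Take independent variables $\tau_1,\tau_2,\dots$ with law $\hat\pi/a$, and $\sigma$ with tail $\theta/\theta(0)$. Then
\[
\big(\Gamma*\theta(\cdot L)\big)_n\le\theta(0)\sum_{i\ge0}a^i\,\P(\sigma+L\tau_1+\dots+L\tau_i>nL).
\]
The variables $\sigma$ and $L\tau_i$ are stochastically dominated by the subexponential law with tail $1\wedge C\theta$. Kesten's bound with base $a^{-1/2}$ shows that the sum is at most $C\theta(nL)$, and \eqref{eq:rate} follows. In the exponential case, $\sum_j\hat\pi_je^{c'j}<1$ for small $c'>0$. Hence $\Gamma$ decays exponentially, and we conclude from \eqref{eq:avg}.

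2. Let $u,u'$ be the two solutions, for which $f=0$ and $f=\rho e_1$. If the claim fails, then $\zeta(t):=\W_1(\Law u(t),\Law u'(t))=o(\rho(t))$. The function $m=\E\la u'-u,e_1\ra$ satisfies $|m|\le\zeta$ and
\[
m'=\alpha_1(-m+K*m+\rho)+O(\zeta).
\]
Given $\eps>0$, choose $T$ such that $|m|\le\eps\rho+C(T)\one_{[0,T]}$. Subexponentiality gives $K*\rho\le C\rho$ and
\[
\int_t^{t+1}K*\one_{[0,T]}\le\rho(t-T)-\rho(t+1)=o(\rho(t)).
\]
Hence $\int_t^{t+1}K*|m|=o(\rho(t))$. Integrating the equation for $m$ over $[t,t+1]$ now gives $\rho(t+1)=o(\rho(t))$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:history}]
Note that $\int t|K(t)|\dd t=\Theta(0)$. Suppose first that $\mu$ is invariant. Its first marginal is not a point mass, because $Q\ne0$ excludes constant solutions. Therefore
\[
c_0:=\inf_{a\in H^1}\int 1\wedge\|u-a\|_1^2\;\mu(\mathrm du,\mathrm d\eta)>0 .
\]
We use the following elementary fact twice: if $0\le Z\le b$ and $\E Z\ge c_0b$, then $\P(Z\ge c_0b/2)\ge c_0/2$. Start the process from $\mu$, and take $Z=\int_0^t\rho(s)(1\wedge\|u(t-s)\|_1^2)\dd s$ and $b=\int_0^t\rho$. Since $Z\le\|\Phi(t)\|_\cH^2$, we get
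\[
\mu\Big(\|\x\|_\cH^2\ge\frac{c_0}2\int_0^t\rho\Big)\ge\frac{c_0}2\qquad\text{for all }t .
\]
Thus $\Theta(0)<\infty$.

Conversely, let $\Theta(0)<\infty$. Then $\rho\in L^2$, and the law $\mu$ of $(u_*(0),u_*(-\cdot))$ is an invariant measure on $\cH$ with finite second moment. The coupling above, which includes the past of $u_*$, gives
\begin{equation}\label{eq:W2}
\W_2^2(P_t(\x,\cdot),\mu)\le\D_x(t)+\sum_{0\le j\le t}\rho\big((t-j-1)_+\big)\D_x(j)+2\mathcal T(t)+C\Theta(t),
\end{equation}
with $\mathcal T$ as in \eqref{eq:CS}.

1. The right side of \eqref{eq:W2} tends to zero, which also proves uniqueness. For the lower bound, let $(u,\eta)$ have law $\mu$, and apply the elementary fact to
\[
Z=\int_t^\infty\rho(s)\big(1\wedge\|\eta(s)-\eta_0(s-t)\|_1^2\big)\dd s,\qquad b=\Theta(t).
\]
For $s>t$, the history component of $\Phi_\x(t)$ is $\eta_0(s-t)$. So under any coupling, $\|\Phi_\x(t)-(u,\eta)\|_\cH^2\ge c_0\Theta(t)/2$ with probability at least $c_0/2$.

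2. For $t\ge1$ we have $\rho(t)\le\Theta(t-1)\le C\Theta(t)$. Hence $\D_x\le C(\x)\Theta$ by \eqref{eq:rate}. Also $\mathcal T\le C(\x)\Theta$. Since $\Theta(t+s)\sim\Theta(t)$, the sum in \eqref{eq:W2} is at most $C(\x)(\Theta+\rho*\Theta)(t)$. Finally, $\rho*\Theta\le C\Theta$ by subexponentiality, because $\rho=-\Theta'$.

3. The first assertion follows from \eqref{eq:W2} and the exponential case of \eqref{eq:rate}. Conversely, by part 1, exponential convergence from one $\x$ forces $\Theta$, and hence $\rho$, to decay exponentially.

4. Assume \eqref{eq:uniform}, and compare the initial conditions $0$ and $\x=(0,\eta_0)$ with $\|\x\|_\cH=1$. Under any coupling, the two processes are at distance at least $\mathcal T(t)^{1/2}$. Since $\mathcal T\le1$, we get $\mathcal T(t)\le Ce^{-2ct}$ uniformly in $\eta_0$. Concentrating $\eta_0$ near a point $s$ with $\rho(s)>0$ gives \eqref{eq:CP}.

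Now assume \eqref{eq:CP}, so that $\mathcal T(t)\le Ce^{-ct}\|\x\|_\cH^2$. For small $\lambda'>0$, the weight $W=e^{-\lambda'\cdot}$ is admissible and $\rho\le CW$. So Lemma~\ref{lem:energy} and \eqref{eq:CS} give the first of the following estimates, for small $\beta$ and $c$:
\[
\E e^{\beta\|\Phi_\x(t)\|_\cH^2}\le C\exp\big(Ce^{-ct}\|\x\|_\cH^2\big),\qquad
\W_2^2(P_t(\x,\cdot),\mu)\le Ce^{\beta\|\x\|_\cH^2}e^{-ct}.
\]
The second follows from \eqref{eq:rate} and \eqref{eq:W2}, after decreasing $c$. Put $t_0=c^{-1}\log(1+\|\x\|_\cH^2)$. For $t\ge t_0$, the Markov property at $t_0$ and the convexity of $\W_2^2$ give $\W_2^2\le Ce^{-c(t-t_0)}$. For $t\le t_0$, the first estimate and Jensen's inequality give $\W_2^2\le C(1+e^{-ct}\|\x\|_\cH^2)\le Ce^{-c(t-t_0)}$. In both cases $\W_2^2\le C(1+\|\x\|_\cH^2)e^{-ct}$, which implies \eqref{eq:uniform}.
\end{proof}

Two lemmas are needed for Proposition~\ref{prop:renewal}. The constants in both are independent of $L$. The first describes the coupling on one block.

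\begin{lemma}\label{lem:step}
Let $x,y\in\X$ and $s=|x-y|_L$. There are a coupling $(w,w')$ of two Wiener processes on $[0,L]$ and an event $E$, measurable in $(x,y)$, with the following properties. Let $u$ start from $x$ with noise $w$, and let $u'$ start from $y$ with noise $w'$. Outside $E$, $u-u'$ equals the controlled difference. Moreover,
\[
\P(E)\le1-\tfrac12e^{-C_*s^2},\qquad \E[F\one_E]\le C(s\wedge1)(\E F^2)^{1/2}
\]
for every $F\ge0$ that is a function of $w$ alone or of $w'$ alone.
\end{lemma}

For a path $z$ with data $x=(z(0),f)$, define $f_t$ by \eqref{eq:ft} with $z$ in place of $u$, and put
\[
s_n(z)=|(z(nL),f_{nL})|_L+L^{-1/2}\|z\|_{L^2(I_n;H^1)} .
\]
The last term is omitted when $n=0$.

\begin{lemma}\label{lem:block}
Let $\rho\in L^2$. There is a nonnegative sequence $(\pi_j)_{j\ge1}$, depending on $L$, such that $\sum_j\pi_j\to0$ as $L\to\infty$ and $\sum_{j>m}\pi_j\le C\sqrt L\rho(mL)$ for $m\ge1$, and such that the following holds. If on $I_n$ the path $z$ is a solution or a controlled difference, started from its state at time $(n-1)L$, then
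\begin{equation}\label{eq:block}
s_n(z)\le\sum_{j=1}^n\pi_js_{n-j}(z)+C\iota_n(x)+\xi_n(z).
\end{equation}
For a controlled difference, $\xi_n(z)=0$. For a solution, $\xi_n(z)\ge0$ is a function of that state and of the noise on $I_n$, and $\E[e^{c\,\xi_n(z)^2}\mid\F_{(n-1)L}]\le C$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:renewal}]
Apply Lemma~\ref{lem:step} on $I_1,I_2,\dots$ in turn, each time from the current pair of states. This yields a coupling $(u,u')$ of $u_x$ and $u_y$, and failure events $E_n$. Let $\E_n$ denote conditional expectation given the first $n$ steps. Fix $N\ge1$ such that $\P(E)\le Ns/2$ in Lemma~\ref{lem:step}, and set
\[
s_n=s_n(u-u'),\qquad d_n=1\wedge Ns_n,\qquad U_n=s_n(u)+s_n(u'),\qquad \xi_n=\xi_n(u)+\xi_n(u').
\]
Then $s_n\le U_n$ and $s_n\le(1+U_n)d_n$. We shall choose a large number $R$ first, and then $L$. Put $\delta=\frac12e^{-C_*R^2}$ and $\gamma_n=1-\delta\one\{U_n\le R\}$. The two lemmas give
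\begin{equation}\label{eq:d}
d_n\le\one_{E_n}+N\sum_{j=1}^n\pi_js_{n-j}+CN\iota_n(x-y),\qquad \E_{n-1}\one_{E_n}\le\gamma_{n-1}d_{n-1} .
\end{equation}

\emph{Step 1: exponential weights.} For $0\le t\le1$, convexity gives $e^{t\xi_n}\le1+t\big(e^{2\xi_n(u)}+e^{2\xi_n(u')}\big)$. By the two lemmas, there is $B$, independent of $R$ and $L$, such that
\[
\E_{n-1}e^{t\xi_n}\le1+Bt,\qquad \E_{n-1}\big[e^{t\xi_n}\one_{E_n}\big]\le(\gamma_{n-1}+Bt)d_{n-1} .
\]
Put $\hat\xi_n=\xi_n-2B$. Since $\gamma_{n-1}\ge1/2$, we obtain
\begin{equation}\label{eq:super}
\E_{n-1}e^{t\hat\xi_n}\le1,\qquad \E_{n-1}\big[e^{t\hat\xi_n}\one_{E_n}\big]\le\gamma_{n-1}d_{n-1},\qquad 0\le t\le1 .
\end{equation}

\emph{Step 2: the random coefficients.} Let $L$ be so large that $\sum_j\pi_j\le1/2$. Then $g=\sum_{i\ge0}\pi^{*i}$ has sum at most $2$; we set $g_j=0$ for $j<0$. Iterating \eqref{eq:block} for $u$ and $u'$ gives
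\[
1+U_n\le B_1+V_n+Y_n,\qquad Y_n=\sum_{m=1}^ng_{n-m}\hat\xi_m,\qquad V_n=C\big(g*(\iota(x)+\iota(y))\big)_n^2,
\]
where $B_1=2+4B$. By Young's inequality, $\sum_nV_n\le C'(\|x\|_\X^2+\|y\|_\X^2)$, with $C'$ independent of $R$ and $L$. Fix $R\ge\max(2B_1,C'/\beta)$, and put $\eps=\delta/R\le1/2$. Since $\gamma_n\le e^{-\delta+\eps U_n}$, we have
\begin{equation}\label{eq:coef}
\gamma_n\le e^{-\delta/2}e^{\eps(V_n+Y_n)},\qquad (1+U_n)^2\le C_\eps e^{\eps(V_n+Y_n)},
\end{equation}
with $C_\eps$ independent of $L$. Now fix $L$ so large that
\[
\hat\pi_j=e^{-\delta/2}\one\{j=1\}+NC_\eps\pi_j
\]
has sum less than one.

\emph{Step 3: the renewal inequality.} For a finite set $S$ of nonnegative integers, define
\[
\cE^n_S=\exp\Big(\eps\sum_{m=1}^n\hat\xi_m\sum_{i\in S}g_{i-m}\Big),\qquad D_n=\sup_{S\subset[n,\infty)}\E\big[d_n\cE_S^n\big].
\]
The coefficient of each $\hat\xi_m$ lies in $[0,1]$, whatever $S$ is. By \eqref{eq:super}, $\cE^n_S$ is a supermartingale in $n$, with $\cE_S^0=1$. Also $e^{\eps Y_m}\cE^m_S=\cE^m_{S\cup\{m\}}$ if $m\notin S$. Thus, for $S\subset[n,\infty)$ and $m<n$, \eqref{eq:super} and \eqref{eq:coef} give
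\begin{align*}
\E\big[\one_{E_n}\cE^n_S\big]&\le\E\big[\gamma_{n-1}d_{n-1}\cE_S^{n-1}\big]\le e^{-\delta/2}e^{\eps V_{n-1}}D_{n-1},\\
\E\big[s_m\cE^n_S\big]&\le\E\big[(1+U_m)d_m\cE^m_S\big]\le C_\eps e^{\eps V_m}D_m .
\end{align*}
Inserting these into \eqref{eq:d}, we get
\[
D_n\le\sum_{j=1}^n\hat\pi_je^{\eps V_{n-j}}D_{n-j}+CN\iota_n(x-y).
\]
This also holds for $n=0$. By induction, $D_n\le CN\exp(\eps\sum_{m<n}V_m)(\Gamma*\iota(x-y))_n$. Taking $S=\{n\}$ and using \eqref{eq:coef} again,
\begin{equation}\label{eq:Ud}
\E\big[(1+U_n)^2d_n\big]\le Ce^{\beta(\|x\|_\X^2+\|y\|_\X^2)}\big(\Gamma*\iota(x-y)\big)_n .
\end{equation}

Finally, use Lemma~\ref{lem:energy} with $W=1$ on $I_{n+1}$. Outside $E_{n+1}$ it gives $\pn v_{I_{n+1}}\le Cs_n$. On $E_{n+1}$ we use $\pn v\le\pn u+\pn{u'}$, the bound $\E_n(\pn u_{I_{n+1}}^4+\pn{u'}_{I_{n+1}}^4)\le C(L)(1+U_n)^4$, and Lemma~\ref{lem:step}. Together these give
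\[
\E_n\big(\pn v_{I_{n+1}}+\pn v_{I_{n+1}}^2\big)\le C(L)(1+U_n)^2d_n,
\]
and \eqref{eq:Ud} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By Assumption~\ref{as:Q}, $Q$ has a linear right inverse $Q^\dagger$ on $\Pi H$. Put $b=a_\f Q^\dagger\Pi(u-\tilde u)$ and $\tilde w=w+\int_0^\cdot b$. Lemma~\ref{lem:energy} with $W=1$ gives $\int_0^L\|b\|^2\le C_*s^2$ almost surely. By Girsanov's theorem, $\tilde w$ is a Wiener process under $Z\P$, where
\[
Z=\exp\Big(-\int_0^L\la b,\mathrm dw\ra-\frac12\int_0^L\|b\|^2\Big).
\]
By pathwise uniqueness, $\tilde u$ is the solution from $y$ driven by $\tilde w$. The law of $\tilde w$ under $\P$ has a density $\Lambda$ with respect to Wiener measure $\mathbf W$, and conditional Jensen gives
\[
\int\Lambda^2\dd\mathbf W\le\E Z^{-1}\le e^{C_*s^2}.
\]

Given $w$, set $w'=\tilde w$ with probability $1\wedge\Lambda(\tilde w)^{-1}$. Otherwise, declare that $E$ occurs and draw $w'$ from the normalization of $(1-\Lambda)_+\mathbf W$. Then $w'$ has law $\mathbf W$, and $u'=\tilde u$ outside $E$. The construction is measurable in $(x,y)$, since $\Lambda$ can be chosen jointly measurable. By the Cauchy--Schwarz inequality,
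\[
1\le\int(1\wedge\Lambda)\dd\mathbf W\int\Lambda(1\vee\Lambda)\dd\mathbf W\le2e^{C_*s^2}\,\P(E^c).
\]
Next, $\E[F\one_E]$ equals $\E[F(w)(1-\Lambda(\tilde w)^{-1})_+]$ in the first case and $\int F(1-\Lambda)_+\dd\mathbf W$ in the second. Both are at most
\[
(\E F^2)^{1/2}\|\Lambda-1\|_{L^2(\mathbf W)}\le(\E F^2)^{1/2}(e^{C_*s^2}-1)^{1/2}.
\]
This proves the last claim for $s\le1$. For $s>1$ it is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Apply Lemma~\ref{lem:energy} on $I_n$ with $W=G+1/L$. Both $\sup W$ and $\int_0^LW$ are bounded uniformly in $L$, and $\eps_L:=\sup_{s\ge L/2}W(s)\to0$ as $L\to\infty$. Put $r=\|f_{(n-1)L}\|_{L^2(L/2,2L;H^1)}$. Splitting the integral of the forcing at $L/2$, we find
\[
\|z(nL)\|^2+\frac\nu4\int_0^LW(s)\|z(nL-s)\|_1^2\dd s\le C\eps_Ls_{n-1}(z)^2+Cr^2+\Xi_L .
\]
Now $f_{nL}(\tau)=f_{(n-1)L}(L+\tau)+\int_0^LK(\tau+s)z(nL-s)\dd s$. By \eqref{eq:CS} and $\omega+1/L\le CW$,
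\[
s_n(z)\le C\eps_L^{1/2}s_{n-1}(z)+Cr+C\,\Xi_L^{1/2}.
\]
We take $\xi_n(z)=C\,\Xi_L^{1/2}$. Put $b_j=\int_{(j-1/2)L}^{(j+2)L}|K|$. By \eqref{eq:ft} and Young's convolution inequality on each earlier block,
\[
r\le\iota_n(x)+\sum_{j=1}^{n-1}b_j\|z\|_{L^2(I_{n-j};H^1)}\le\iota_n(x)+\sqrt L\sum_{j=1}^{n-1}b_js_{n-j}(z).
\]
So \eqref{eq:block} holds with $\pi_j=C\eps_L^{1/2}\one\{j=1\}+C\sqrt L\,b_j$. For $m\ge0$ we have $\sum_{j>m}b_j\le3\rho((m+\frac12)L)$. Finally, $\sqrt L\rho(L/2)\to0$, because $\rho$ is nonincreasing and square integrable.
\end{proof}

\section{Failure of uniqueness}\label{sec:transition}
Until the proof of Proposition~\ref{prop:half}, $\dom$ and $\f$ are as in Theorem~\ref{thm:transition}, $e_1\in\operatorname{Ran}Q$, and $\|Q\|_\HS\le1$. Thus $\alpha_k=k^2$ and $-\frac15\le\f'\le1$. We write $v=v_1e_1+v_\perp$ with $v_\perp\perp e_1$, and we fix $\eps=10^{-3}$. Put
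\[
k_L(t)=\frac L{(L+t)^2}.
\]
This is a completely monotone probability density with a square-integrable tail. It satisfies
\begin{equation}\label{eq:k}
|k_L'|\le\frac2Lk_L,\qquad k_L(t/2)\le4k_L(t),\qquad k_L(t+s)\ge\frac{k_L(t)}{(1+s/L)^2},\qquad k_{L'}*k_L\le8k_L\quad(L'\le L).
\end{equation}
For the last bound, split $\int_0^tk_{L'}(s)k_L(t-s)\dd s$ at $t/2$. The first half is at most $k_L(t/2)$. The second is at most $1/L\le4k_L(t)$ if $t\le L$, and at most $4k_{L'}(t)\le4k_L(t)$ if $t\ge L$.

Let $\cK$ be the class of finite sums $K=\sum_iq_ik_{L_i}$ with $q_i\ge0$, $\sum_iq_i\le\eps$ and $L_i\ge1/\eps$. Such kernels are nonincreasing, and
\begin{equation}\label{eq:class}
K(0)\le\eps,\qquad|K'|\le2\eps K,\qquad K*K(t)\le2\eps K(t/2)\le8\eps K(t).
\end{equation}
For $K\in\cK$ and $h\in H^1$, Theorem~\ref{thm:mixing} gives a unique stationary solution $u$. By \eqref{eq:stat}, there is an absolute constant $C_1\ge1$ such that $\E\|u(0)\|_1^2\le C_1^2$ whenever $\|h\|_1\le1$. Moreover, for every integrable functional $Z$ of $u$,
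\begin{equation}\label{eq:tail}
\E[Z\mid\F_{-T}]\to\E Z\quad\text{in }L^1\text{ as }T\to\infty .
\end{equation}
For bounded Lipschitz functionals of a bounded window, this follows from the Markov property, Theorem~\ref{thm:mixing}, and dominated convergence with respect to the law of $X(-T)$, which does not depend on $T$. The general case follows by density. In particular, $u$ is ergodic.

Let $S(t,s)$ be the solution operator of the linearized equation
\begin{equation}\label{eq:lin}
v'(t)=-Av(t)+\int_s^tK(t-\tau)Av(\tau)\dd\tau+B(t)v(t),\qquad t>s,
\end{equation}
where $B(t)$ is multiplication by $\f'(u(t))$. Put $J(t,s)=\la S(t,s)e_1,e_1\ra$ for $t\ge s$, and $J(t,s)=0$ for $t<s$. Lemma~\ref{lem:cone} below shows that $J\ge0$. We define the mean and the susceptibility by
\[
m(K,h)=\E\la u(0),e_1\ra,\qquad \chi(K,h)=\E\int_{-\infty}^0J(0,s)\dd s\in[0,\infty].
\]
We also put $\Psi^K_T(u)=\int_{-T}^0J(0,s)\dd s$. By the energy estimate for \eqref{eq:lin} and dominated convergence, $\Psi_T^K$ is bounded and continuous on $L^2(-T,0;H)$.

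The construction propagates a single property: the susceptibility is large wherever the mean is small. The first lemma starts the induction, and the second adds a time scale.

\begin{lemma}\label{lem:base}
There is an absolute constant $c>0$ such that $\chi(0,h)\ge c\,\big(|m(0,h)|+\|h\|_1+\|Q\|_\HS^{1/2}\big)^{-2}$.
\end{lemma}

\begin{lemma}\label{lem:induct}
Let $K^\circ\in\cK$, and let $q,b,a>0$ satisfy $q+\int K^\circ\le\eps$ and $b+C_1q\le1$. Suppose that
\[
\chi(K^\circ,h)>216/q\quad\text{whenever }\|h\|_1\le b+C_1q\text{ and }|m(K^\circ,h)|\le a .
\]
Then, for each $M$ and all sufficiently large $L$, the kernel $K=K^\circ+qk_L$ satisfies
\[
\chi(K,h)>M\quad\text{whenever }\|h\|_1\le b\text{ and }|m(K,h)|\le a .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
Take $\kappa_0\le\min(\eps,1/C_1)$. Put $q_j=2^{-j}\kappa$ and $b_j=C_1q_j$, so that $b_j=b_{j+1}+C_1q_{j+1}$. We construct kernels $K_j=\sum_{i=1}^jq_ik_{L_i}\in\cK$ such that
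\begin{equation}\label{eq:Hj}
\chi(K_j,h)>216/q_{j+1}\quad\text{whenever }\|h\|_1\le b_j\text{ and }|m(K_j,h)|\le\kappa .
\end{equation}
For $K_0=0$, Lemma~\ref{lem:base} gives $\chi\ge c\kappa^{-2}$, which exceeds $432/\kappa$ if $\kappa_0$ is small. Lemma~\ref{lem:induct} gives the step from $j$ to $j+1$.

Fix $j$, and let $u^r$ solve \eqref{eq:X} with kernel $K_j$, data $x=0$ and $h=re_1$. With $J$ computed along $u^r$, we have for $t\ge T$
\[
\partial_r\la u^r(t),e_1\ra=\int_0^tJ(t,s)\dd s\ge\Psi_T^{K_j}\big(u^r(t+\cdot)\big).
\]
Integrate in $r$ and take expectations. Let $t\to\infty$, using Theorem~\ref{thm:mixing}, and then let $T\to\infty$. Since $m(K_j,0)=0$ by uniqueness and the oddness of $\f$, we obtain
\[
m(K_j,r''e_1)-m(K_j,r'e_1)\ge\int_{r'}^{r''}\chi(K_j,re_1)\dd r,\qquad m(K_j,r'e_1)\ge0,\qquad 0\le r'\le r'' .
\]
Suppose that $m(K_j,b_je_1)\le\kappa$. Then \eqref{eq:Hj} applies to $h=re_1$ for all $r\in[0,b_j]$, so $m(K_j,b_je_1)\ge216\,b_j/q_{j+1}>\kappa$. This contradiction shows that $m(K_j,b_je_1)>\kappa$.

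Let $K=\sum_{i\ge1}q_ik_{L_i}$. This kernel is completely monotone, with $\int K=\kappa$ and $|K'|\le K$. We have $K_j\to K$ in $L^1$ and $b_j\to0$. By \eqref{eq:stat} and Lemma~\ref{lem:compact}, a subsequence of the stationary solutions for $(K_j,b_je_1)$ converges in law to a stationary solution $u^+$ for $(K,0)$. Uniform integrability gives $\E\la u^+(0),e_1\ra\ge\kappa$. Finally, $u^-=-u^+$ is a stationary solution driven by $-w$.
\end{proof}

The proofs of Lemmas~\ref{lem:base} and~\ref{lem:induct} use two further results. The first takes the place of the maximum principle. Let $\mathcal C=\{v\in H:\|v_\perp\|\le v_1/2\}$.

\begin{lemma}\label{lem:cone}
Let $K\in\cK$. In \eqref{eq:lin}, let $B(t)$ be any strongly measurable family of symmetric operators with $-\frac15\le B(t)\le1$. Then, for $s'\le s\le t$, the following hold.

1. $S(t,s)e_1\in\mathcal C$, $J(t,s)\ge e^{-3(t-s)/2}$, and $\|S(t,s)\|_{L(H)}\le CJ(t,s)$ with $C$ absolute.

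2. $S(t,s)^*e_1\in\mathcal C$ and $J(t,s)\le e^{3(s-s')/2}J(t,s')$.

3. Suppose that $K=K^\circ+qk_L$, where $K^\circ\in\cK$ and $L$ is the largest scale in $K$. Let $J^\circ$ correspond to $K^\circ$ and the same $B$. Put $y(t)=\int_{-\infty}^tJ(t,s)\dd s$ and $z(t)=\int_0^\infty k_L(s)y(t-s)\dd s$. Then
\[
y(t)\ge\frac q3\int_{-\infty}^tJ^\circ(t,\tau)z(\tau)\dd\tau .
\]
\end{lemma}

The second says that a bound on the susceptibility forces long time averages to concentrate, uniformly over the kernels.

\begin{lemma}\label{lem:conc}
Let $u^n$ be the stationary solutions for $K^n\in\cK$ and $\|h^n\|_1\le1$. Suppose that $\chi(K^n,h^n)\le M$ and $L_n\to\infty$. Then, for each $j$,
\[
\E\Big|\int_0^\infty k_{L_n}(t)\la u^n(-t)-\E u^n(0),e_j\ra\dd t\Big|\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Put $\sigma^2=\E\|u(0)\|_1^2$ and $v=S(\cdot,0)e_1$. Since $0\le1-\f'(x)\le\frac65x^2$ and $v\in\mathcal C$,
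\[
v_1'=-\la(1-\f'(u))v,e_1\ra\ge-C\|u\|_1^2v_1 .
\]
Jensen's inequality gives $\E J(t,0)\ge e^{-C\sigma^2t}$, so $\chi\ge c\sigma^{-2}$. It remains to bound $\sigma$.

Let $u'$ be an independent copy of $u$. Put $\zeta=u-u'$, $\psi(x)=x-\f(x)$ and $r=\|Q\|_\HS\le1$. It\^o's formula and stationarity give
\[
\E\big(\|\zeta\|_1^2-\|\zeta\|^2\big)+\E\la\psi(u)-\psi(u'),\zeta\ra=r^2,
\]
and both terms on the left are nonnegative. Since $\psi'=\frac65\tanh^2$,
\[
(\psi(a)-\psi(b))(a-b)\ge c\min\big(|a-b|^4,|a-b|^2\big)\ge c\big(r|a-b|^2-r^2\big).
\]
Hence $\E\|\zeta\|^2\le Cr$, and then $\E\|\zeta\|_1^2\le Cr$. So the mean $\bar u=\E u(0)$ satisfies $\E\|u(0)-\bar u\|_1^2\le Cr$. It also solves $A\bar u=\E\f(u(0))+Ah$. Since $|\f(x)|\le|x|$ and $\alpha_2=4$, we get $\|\bar u_\perp\|_1\le\sigma/2+\|h\|_1$. Therefore $\sigma\le|m(0,h)|+\sigma/2+\|h\|_1+Cr^{1/2}$, which proves the lemma.
\end{proof}

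\begin{proof}[Proof of Lemma~\ref{lem:induct}]
Suppose not. Then there are $L_n\to\infty$ and $\|h^n\|_1\le b$ such that the stationary solutions $u^n$ for $(K^\circ+qk_{L_n},h^n)$ have $|m|\le a$ and $\chi\le M$. Along a subsequence, $h^n+q\E u^n(0)$ converges weakly in $H^1$ to some $h$ with $\|h\|_1\le b+C_1q$.

We regard $u^n$ as a solution with kernel $K^\circ$ and time-dependent source $h^n+q\int_0^\infty k_{L_n}(s)u^n(t-s)\dd s$. By Lemma~\ref{lem:conc}, each Fourier coefficient of this source converges in $L^1(\Omega)$ to that of $h$. By Lemma~\ref{lem:compact}, a further subsequence of $u^n$ converges in law to the stationary solution $u^\circ$ for $(K^\circ,h)$. In particular $|m(K^\circ,h)|\le a$. By hypothesis, there is $T$ such that
\[
\bar\Psi:=\E\Psi_T^{K^\circ}(u^\circ)>216/q .
\]

Put $\Psi^n(t)=\Psi_T^{K^\circ}(u^n(t+\cdot))$. Cut $[-L_n,0]$ into intervals of a fixed length $\ell$. Stationarity and convergence in law give
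\[
\limsup_n\E\Big|\frac1{L_n}\int_{-L_n}^0\Psi^n(t)\dd t-\bar\Psi\Big|\le\E\Big|\frac1\ell\int_0^\ell\Psi_T^{K^\circ}(u^\circ(t+\cdot))\dd t-\bar\Psi\Big| .
\]
By ergodicity, the right side tends to zero as $\ell\to\infty$. So the left side vanishes.

Let $y^n,z^n$ be as in part 3 of Lemma~\ref{lem:cone}, computed along $u^n$. The process $z^n$ is stationary, $\E z^n(0)\le M$, and $z^n\ge2/3$ by part 1 of that lemma. By \eqref{eq:k}, $z^n(\tau)\ge z^n(-2L_n)/9$ for $-2L_n\le\tau\le0$. Hence, once $L_n\ge T$,
\[
z^n(0)\ge\frac1{4L_n}\int_{-L_n}^0y^n(t)\dd t\ge z^n(-2L_n)\cdot\frac q{108}\cdot\frac1{L_n}\int_{-L_n}^0\Psi^n(t)\dd t .
\]
It follows that $\P\big(z^n(0)\ge2z^n(-2L_n)\big)\to1$. By stationarity we may iterate this any fixed number $i$ of times, so $\P\big(z^n(0)\ge2^{i+1}/3\big)\to1$. For large $i$ this contradicts $\E z^n(0)\le M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
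1. Take $s=0$ and $v(0)=e_1+\xi$, where $\xi\perp e_1$ and $\|\xi\|\le\eps$. We claim that $v$ stays in $\mathcal C$. By density we may assume that $\xi\in H^1$. The energy estimate for $A^{1/2}v$ then gives $Av,v'\in L^2_{\rm loc}(H)$.

Put $\ell=v_1/2-\|v_\perp\|$, $Y=K*v_1$ and $B_0=B-\frac25$, so that $\|B_0\|\le\frac35$. We work on the maximal interval starting at $0$ on which $\ell>0$. There $\|v\|\le\frac{\sqrt5}2v_1$, and therefore
\begin{equation}\label{eq:v1}
-1.5\,v_1\le v_1'-Y\le0.3\,v_1,\qquad \|(Bv)_\perp\|\le\tfrac25\|v_\perp\|+\tfrac35\|v\|\le0.88\,v_1 .
\end{equation}
In particular $v_1\ge e^{-3t/2}$. Since $Y'\le\eps v_1$, the ratio $\vartheta=Y/v_1$ satisfies $\vartheta'\le\eps+1.5\vartheta-\vartheta^2$ and $\vartheta(0)=0$. Hence $Y\le1.6\,v_1$. We also have $K\le10\,v_1$. For $t\le1$ this is clear, and for $t\ge1$ it follows from $Y(t)\ge e^{-3/2}K(t)$.

Let $F=K*Av_\perp$. Convolve the equation $Av_\perp=F+(Bv)_\perp-v_\perp'$ with $K$, and integrate by parts:
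\[
F=K*F+K*(Bv)_\perp-K(0)v_\perp-K'*v_\perp+K\xi .
\]
By \eqref{eq:class} and \eqref{eq:v1},
\[
\|F\|\le K*\|F\|+(0.88+\eps)K*v_1+\eps v_1+\eps K .
\]
The resolvent $R=\sum_{j\ge1}K^{*j}$ satisfies $R\le K/(1-8\eps)$. Iterating the last inequality therefore gives
\begin{equation}\label{eq:F}
\|F\|\le(0.88+2\eps)R*v_1+\eps v_1+\eps R\le0.9\,Y+0.03\,v_1 .
\end{equation}
Almost everywhere,
\[
v_1'=-0.6\,v_1+Y+(B_0v)_1,\qquad \|v_\perp\|'\le-3.6\|v_\perp\|+\|(B_0v)_\perp\|+\|F\| .
\]
Moreover, $\frac12|(B_0v)_1|+\|(B_0v)_\perp\|\le\frac{\sqrt5}2\|B_0v\|\le0.75\,v_1$. Combining these estimates,
\[
\ell'\ge-3.6\,\ell+0.72\,v_1-0.4\,Y\ge-3.6\,\ell .
\]
So $\ell$ never vanishes. This proves the claim, and shows that \eqref{eq:v1} and \eqref{eq:F} hold for all times. Finally, the vectors $S(t,0)(e_1\pm\xi)$ lie in $\mathcal C$, and their first components add up to $2J(t,0)$. Hence $\|S(t,0)\xi\|\le\frac{\sqrt5}2J(t,0)$, which gives the operator bound.

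2. Let $\zeta$ solve \eqref{eq:lin} from $\zeta(0)=e_1$, with $B(\tau)$ replaced by $B(t-\tau)$. Let $v$ solve \eqref{eq:lin}. Integrate the derivative of $\la v(\tau),\zeta(t-\tau)\ra$ over $[s,t]$. The two memory terms cancel by Fubini's theorem, so $\zeta(t-s)=S(t,s)^*e_1$. Both assertions now follow from part 1 and \eqref{eq:v1}, applied to $\zeta$.

3. Write $k=k_L$ and $v=S(\cdot,s)e_1$, and let convolutions start at time $s$. By \eqref{eq:k}, $k*K\le8\eps k$. Integration by parts and \eqref{eq:v1} give
\[
k(0)v_1=k(\cdot-s)+k*v_1'-k'*v_1\le k(\cdot-s)+0.31\,k*v_1 .
\]
As in part 1, $k*Av_\perp=k*(F+(Bv)_\perp)-k'*v_\perp-k(0)v_\perp$. By \eqref{eq:v1} and \eqref{eq:F},
\[
\|k*Av_\perp\|\le0.92\,k*v_1+\tfrac12k(0)v_1\le1.1\,k*v_1+\tfrac12k(\cdot-s).
\]
Let $S^\circ$ be the solution operator for $K^\circ$. Duhamel's formula reads
\[
v(t)=S^\circ(t,s)e_1+q\int_s^tS^\circ(t,\tau)(k*Av)(\tau)\dd\tau .
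\]
Since $S^\circ(t,\tau)^*e_1\in\mathcal C$, we deduce that
\[
J(t,s)\ge J^\circ(t,s)+q\int_s^tJ^\circ(t,\tau)\Big[0.45\,(k*v_1)(\tau)-\tfrac14k(\tau-s)\Big]\dd\tau .
\]
Integrate over $s\in[-T,t]$. The negative term contributes at most $\frac q4\int_{-T}^tJ^\circ(t,\tau)\dd\tau$, so the first term absorbs it. Letting $T\to\infty$ by monotone convergence proves the assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
We first derive a variance inequality by the semigroup method of \cite{CL}. Let $F$ be a Malliavin differentiable function of the noise on $[-T,0]$, where $T$ is an integer, and suppose $|F|\le1$. Let $\nabla_iF$ be the restriction of its derivative to $[i,i+1]$, and put $a_i=\E|\nabla_iF|$. For the Ornstein--Uhlenbeck semigroup $O_\tau$, Mehler's formula gives
\[
\Var F=2\sum_i\int_0^\infty\E|\nabla_iO_\tau F|^2\dd\tau,\qquad
|\nabla_iO_\tau F|\le e^{-\tau}O_\tau|\nabla_iF|,\qquad |\nabla_iO_\tau F|\le(2\tau)^{-1/2}.
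\]
Thus $\E|\nabla_iO_\tau F|^2\le(2\tau)^{-1/2}e^{-\tau}a_i$. Fix $\sigma>0$, and put $r=1+e^{-2\sigma}<2$. By Nelson's theorem, $O_\sigma$ is a contraction from $L^r$ to $L^2$. So for $\tau\ge2\sigma$,
\[
\E|\nabla_iO_\tau F|^2\le e^{-2(\tau-\sigma)}\|\nabla_iO_\sigma F\|_{L^r}^2\le C(\sigma)e^{-2\tau}a_i^{2/r}.
\]
Integrating in $\tau$, we obtain
\begin{equation}\label{eq:tal}
\Var F\le\sum_i\phi(a_i),\qquad \phi(a)=\min\big(3a,\ 4\sqrt\sigma\,a+C(\sigma)a^{2/r}\big).
\end{equation}

Now drop the index $n$, fix $R\ge1$, and let
\[
F=\int_0^\infty k_L(t)\tanh\big(\la u(-t),e_j\ra/R\big)\dd t .
\]
Given $\F_{-T}$, this is a function of the noise on $[-T,0]$. The Malliavin derivative of $u(t)$ at time $s\le t$ is $S(t,s)Q$. By parts 1 and 2 of Lemma~\ref{lem:cone},
\[
|\nabla_iF|\le Z_i:=C\int_0^\infty k_L(t)\int_{i-1}^iJ(-t,s)\dd s\dd t .
\]
The expectation $\E J(t,s)$ depends only on $t-s$, and its integral is $\chi\le M$. Since $k_L\le1/L$, we get $\sum_i\E Z_i\le CM$ and $\E Z_i\le CM/L$.

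Apply \eqref{eq:tal} conditionally on $\F_{-T}$:
\[
\E\Var(F\mid\F_{-T})\le\sum_{i<0}\E\,\phi\big(\E[Z_i\mid\F_{-T}]\big).
\]
The $i$th term is at most $3\E Z_i$. So \eqref{eq:tail} and dominated convergence allow us to let $T\to\infty$, and
\[
\Var F\le\sum_i\phi(\E Z_i)\le CM\big(\sqrt\sigma+C(\sigma)(M/L)^{2/r-1}\big).
\]
Letting $n\to\infty$ and then $\sigma\to0$ shows that $\Var F\to0$. Finally, $|x-R\tanh(x/R)|\le x^2/R$ and $\E\|u(0)\|^2\le C_1^2$. The upper limit of the quantity in the lemma is therefore at most $2C_1^2/R$, and $R$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Well-posedness and the estimate for the controlled difference do not use the bound on $x\f(x)$ when $\f$ is Lipschitz. For $x,y\in\X$, Lemma~\ref{lem:energy} thus gives $\int_0^\infty\|u_x-\tilde u\|_1^2\le C\|x-y\|_\X^2$. By Girsanov's theorem, $\tilde u$ and $u_y$ have equivalent laws on $[0,\infty)$.

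Let $\Psi$ be bounded and Lipschitz on $L^2(0,T;H)$, and put
\[
\bar\Psi(u)=\limsup_{t\to\infty}\frac1t\int_0^t\Psi(u(s+\cdot))\dd s .
\]
Then $\bar\Psi(u_x)=\bar\Psi(\tilde u)$, so the laws of $\bar\Psi(u_x)$, $x\in\X$, are all equivalent. If $\rho\in L^2$, the state of a stationary solution $u$ is a stationary Markov process in $\X$. A shift-invariant functional of such a process is almost surely a function of the initial state. So $\bar\Psi(u_x)$ is almost surely constant for some $x$, and hence equals the same constant for every $x$. By Birkhoff's theorem, this constant is $\E\Psi(u)$ for every stationary solution $u$. This proves uniqueness.

For the second claim we use the critical linear equation studied by Appleby and Krol \cite{AK}. Take $\dom=(0,\pi)$, $h=0$ and $\f(x)=(1-\kappa)x$, and let $Q$ be the projection onto $e_1$. With $w_1=\la w,e_1\ra$, the process $u=Ye_1$ solves \eqref{eq:main} if
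\[
\mathrm dY=\Big(-\kappa Y+\int_0^\infty K(s)Y(t-s)\dd s\Big)\dd t+\mathrm dw_1 .
\]
Let $g'=-\kappa g+K*g$ with $g(0)=1$. The Laplace transform of $g$ is $1/(z+\kappa-\hat K(z))$. Let $z=a+ib$ with $a>0$. For $|b|\le2$, the denominator has real part at least $\int_{\{\cos bs\le0\}}K(s)\dd s\ge c|b|^\gamma$. For $|b|\ge2$, its modulus is at least $|b|-1$. Since $2\gamma<1$, the Paley--Wiener theorem gives $g\in L^2(\R^+)$, and then $g'\in L^2(\R^+)$. By the stochastic Fubini theorem,
\[
Y(t)=Y_0+\int_{-\infty}^tg(t-s)\dd w_1(s)
\]
is a stationary solution for each constant $Y_0\in\R$.
\end{proof}

\appendix
\section{Well-posedness and compactness}\label{sec:app}
We use the following standard result of the variational theory \cite{P,GS}. Under Assumption~\ref{as:phi}, for each $u_0\in H$ and each adapted $F\in L^2(\Omega\times(0,T);H^1)$, the equation
\[
\mathrm du=(-Au+AF+\f(u))\dd t+Q\dd w
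\]
has a unique solution in $L^2(\Omega\times(0,T);H^1)\cap L^{p+1}(\Omega\times(0,T)\times\dom)$. Any solution in this class is continuous in $H$ and satisfies It\^o's formula for $\|u\|^2$. The same is true after adding a Lipschitz drift on $H$, such as the control in Section~\ref{sec:apriori}.

\begin{lemma}\label{lem:compact}
Let $u^n$ be adapted processes on $\R$ that solve \eqref{eq:main} on $[-n,n]$, with kernels $K^n$ and adapted sources $h^n(t)$. Suppose that $K^n\to K$ in $L^1$, that $\sup_t\E|\la h^n(t)-h,e_k\ra|\to0$ for each $k$, and that
\[
\sup_n\sup_{t\le n}\E\big(\|u^n(t)\|_1^2+\|u^n(t)\|_{L^{p+1}}^{p+1}\big)<\infty .
\]
Then a subsequence converges in law in $L^2_{\rm loc}(\R;H)$. If the limit law is shift invariant, it is the law of a stationary solution for $(K,h)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
The difference $v$ of the solutions with forcings $F,F'$ satisfies
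\[
\tfrac{\mathrm d}{\mathrm dt}\|v\|^2+\|v\|_1^2\le\|F-F'\|_1^2+2a_\f\|v\|^2 .
\]
So $F\mapsto u$ is $1$-Lipschitz in the norm $(\E\int_0^Te^{-2a_\f t}\|\cdot\|_1^2\dd t)^{1/2}$. Convolution with $K$ has norm at most $\kappa<1$ in this norm. Hence $F\mapsto K*u+f+h$ is a contraction, and its fixed point gives the solution. Used pathwise, the same estimate gives uniqueness and Lipschitz dependence on $x$. Measurability and the Markov property follow.

Next, take $x=0$ and extend $u$ by zero to negative times. By \eqref{eq:ito}, $\E\int_0^T(\|u\|_1^2+\|u\|_{L^{p+1}}^{p+1})\le CT$. Let $\upsilon$ be uniform on $[1,2]$ and independent of $w$. The processes $u^n=u(\cdot+n\upsilon)$ satisfy the hypotheses of Lemma~\ref{lem:compact}. A shift by $s$ changes their laws by at most $|s|/n$ in total variation, so every limit is shift invariant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
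Let $I$ be a bounded interval, and put $r=\min(2,1+1/p)>1$. Each $e_k$ is bounded. So the drift of $\la u^n,e_k\ra$ is bounded in $L^r(\Omega\times I)$, apart from a term that tends to zero in $L^1(\Omega\times I)$. The martingale part is a Brownian motion with a fixed variance. Hence each Fourier coefficient is tight in $C(I)$. Together with the $H^1$ bound, this gives tightness in $L^2_{\rm loc}(\R;H)$.

By Skorokhod's theorem, we may assume that along a subsequence $u^n$, its Fourier coefficients and the noise converge almost surely. By uniform integrability, $u^n\to u$ in $L^1(\Omega\times I;H)$ and $\f(u^n)\to\f(u)$ in $L^1(\Omega\times I\times\dom)$. The memory terms, tested against $e_k$, also converge in $L^1$, because the delays $s>T$ contribute at most $C(k)\int_T^\infty|K^n|$. So $u$ satisfies \eqref{eq:main} tested against each $e_k$.

Future increments of the noise remain independent of the joint past of $u$ and $w$ in the limit. Fatou's lemma preserves the moment bounds. Since the span of the $e_k$ is dense in $H^1\cap L^{p+1}$, the result quoted above gives continuity in $H$.
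\end{proof}

\end{document}
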